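\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RFD}{\textsc{RoundedFD}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rnd}{round}

\title{Frequent Directions in Bits:\\ Optimal Randomized and Deterministic Matrix Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frequent Directions reads an $n\times d$ matrix $A$ row by row and uses $O(d\ell)$ \emph{words} to produce a sketch $B$ with
\[
\|A^\top A-B^\top B\|\le \|A-A_k\|_F^2/(\ell-k).
\]
The known lower bound is $\Omega(d\ell)$ \emph{bits}. We close this gap. For entries of $w\ge\log_2(nd)$ bits and all $1\le k<\ell\le\min(n,d)$, the number of bits that must be kept between rows is
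\[
\Theta(d\ell+dkw)\ \text{ with randomization},\qquad
\Theta\big(d\ell\log(2n/\ell)+dkw\big)\ \text{ without it}.
\]
The same bounds hold, with $\ell=\lceil k/\eps\rceil$, for finding a $(1+\eps)$-optimal rank $k$ subspace. Thus a randomized sketch needs full precision for only $O(k)$ directions, and a constant number of bits per coordinate, on average, for the rest. A deterministic sketch must pay a logarithmic factor on all of them.
\end{abstract}

\section{Introduction}

A streaming algorithm sees its input once and keeps a summary that is much smaller than the input. When the input is a matrix $A$ arriving by rows, the summary is usually asked to preserve the covariance $A^\top A$ or a good low rank subspace. The basic question is how large it has to be for a given accuracy.

The standard answer is the Frequent Directions algorithm of Liberty~\cite{Lib}, in the form analyzed by Ghashami, Liberty, Phillips and Woodruff~\cite{GLPW} (see also~\cite{GP,Woo}). It is deterministic and stores $O(d\ell)$ real numbers. The same paper proves that $\Omega(d\ell)$ bits are necessary, and so the algorithm is optimal if a word has constant size. But a word must hold about $\log(nd)$ bits, and a factor of this size has remained between the bounds. Later work makes the algorithm faster~\cite{Huang}, replaces real numbers by words of bounded length~\cite{BWZ}, and quantizes related sketches~\cite{WWXZ}. To our knowledge, none of it determines the number of bits needed.

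In this paper we determine that number up to a constant factor. We give a randomized algorithm that removes the word size from the $d\ell$ term. We then show that no deterministic algorithm can do so, and find the exact logarithmic factor it has to pay.

\subsection{Notation and preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. The eigenvalues of a positive semidefinite (PSD) matrix are $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros. The \emph{mass} of a row is its squared norm, and the mass of a PSD matrix is its trace. A PSD matrix $R$ is \emph{$r$-flat} if $\|R\|\le \tr(R)/r$. A sum of $r$-flat matrices is $r$-flat. The matrix $A_k$ is a best rank $k$ approximation of $A$, and $\pi_B^k(A)$ is the projection of the rows of $A$ on the top $k$ right singular vectors of $B$. We put
\[
\tau=\|A-A_k\|_F^2=\sum_{i>k}\lambda_i(A^\top A).
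\]

Throughout, $A$ has at most $n$ rows, $d\ge2$ columns, and integer entries of absolute value at most $2^w$, where $w\ge\log_2(nd)$. We assume $0\le k<\ell\le\min(n,d)$. An algorithm \emph{uses $s$ bits} if the state it carries from one row to the next takes at most $2^s$ values. Temporary space within an update is not charged; we discuss it in Section~\ref{sec:cost}. Our lower bounds also allow a free clock, free access to a random string, and unlimited time.

We use two known results.

\begin{fact}[Lata{\l}a~\cite{Lat}]\label{f:norm}
There is an absolute constant $c_0\ge1$ with the following property. If $Z$ has at most $q$ rows and $q$ columns, and independent centered entries with $\E Z_{ij}^4\le\sigma^4$, then $\E\|Z\|\le c_0\sigma\sqrt q$.
\end{fact}

\begin{fact}[Marton~\cite{Mar}]\label{f:marton}
A distribution on $\{\pm1\}^D$ whose relative entropy from the uniform distribution is $\iota$ nats can be coupled with the uniform distribution so that the expected Hamming distance is at most $\sqrt{D\iota/2}$.
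\end{fact}

\subsection{Item frequency approximation}

When the rows are standard basis vectors, sketching $A^\top A$ amounts to estimating item frequencies, and Frequent Directions reduces to the algorithm of Misra and Gries~\cite{MG}. For that problem the difference between bits and words is well understood. A randomized algorithm can subsample the stream and then use short counters~\cite{BDW}. A deterministic algorithm with $\ell$ counters needs $\Omega(\ell\log(n/\ell))$ bits, as shown by Wang~\cite{Wang}.

Neither argument settles the matrix problem. Row sampling leaves $\mathrm{poly}(\ell)$ updates, each of which adds a rounding error, and so costs $\log\ell$ bits per coordinate. Wang's bounds concern the largest error among the counters. To gain a factor $d$ we need a lower bound for Euclidean error, which allows many coordinates to be badly wrong.

\subsection{Main results}

\begin{theorem}\label{t:rand}
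There is a randomized one-pass algorithm that uses $O(d\ell+dkw+w)$ bits and outputs $B\in\R^{2\ell\times d}$ such that, with probability at least $1-e^{-2\ell}$,
\begin{align}
\|A^\top A-B^\top B\|&\le \|A-A_k\|_F^2/(\ell-k),\label{e:cov}\\
\|A-\pi_B^k(A)\|_F^2&\le (1+k/\ell)\,\|A-A_k\|_F^2.\label{e:proj}
\end{align}
\end{theorem}

\begin{theorem}\label{t:det}
There is a deterministic one-pass algorithm that uses $O(d\ell\log(2n/\ell)+dkw+w)$ bits and outputs $B\in\R^{2\ell\times d}$ satisfying \eqref{e:cov} and \eqref{e:proj}.
\end{theorem}

Both space bounds are optimal, for each of the two guarantees separately.

\begin{theorem}\label{t:lbcov}
Suppose that $k\ge1$, or that $\ell$ exceeds an absolute constant. A deterministic one-pass algorithm whose output satisfies \eqref{e:cov} uses $\Omega(d\ell\log(2n/\ell)+dkw)$ bits. A randomized one that succeeds with probability $2/3$ uses $\Omega(d\ell+dkw)$ bits. The output may have any number of rows.
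\end{theorem}

\begin{theorem}\label{t:lbproj}
Let $k\ge1$, $0<\eps\le1/2$ and $\ell=\lceil k/\eps\rceil$. The lower bounds of Theorem~\ref{t:lbcov} hold for algorithms that output a rank $k$ orthogonal projection $P$ with $\|A-AP\|_F^2\le(1+\eps)\|A-A_k\|_F^2$.
\end{theorem}

The main new results are Theorem~\ref{t:rand} and the deterministic halves of Theorems~\ref{t:lbcov} and~\ref{t:lbproj}. The randomized lower bounds $\Omega(d\ell)$ and $\Omega(dk/\eps)$ are from~\cite{GLPW,Woo}, and the term $dkw$ comes from counting subspaces, as in~\cite{GLPW,BWZ}. We include short proofs of these for integer inputs.

\subsection{Implications and limits}

For $k\ge1$ the upper and lower bounds match. For $k=0$ they match up to one word. Take $w=\Theta(\log n)$ and $\ell\le n^{0.99}$. Then the $O(d\ell)$ words of Frequent Directions are optimal among deterministic algorithms. Randomization lowers the cost of a $(1+\eps)$-optimal subspace from $\Theta(dk\eps^{-1}\log n)$ bits to $\Theta(dk/\eps+dk\log n)$ bits.

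Frequent Directions also satisfies $B^\top B\preceq A^\top A$, and our sketches do not. This loss cannot be avoided. Let $p=\lfloor(\ell-k)/3\rfloor$ and $A=[2^wI_p,\ Z]$, where $|Z_{ij}|\le2^w/\sqrt d$. The error allowed in \eqref{e:cov} is less than $4^w\le\lambda_p(A^\top A)$. Together with $B^\top B\preceq A^\top A$, this forces $B$ and $A$ to have the same row space. So $B$ determines $Z$, which takes $\Omega(pdw)$ bits.

\section{Frequent Directions at Low Precision}

Frequent Directions repeatedly subtracts a flat matrix from its sketch and discards it. We pass that matrix on instead. A sketch with $r$ rows feeds a sketch with $2r$ rows, and so on up to $L=\Theta(\ell)$ rows. Flatter matrices can be subsampled more heavily. Hence the sketch with $r$ rows receives only $\mathrm{poly}(L/r)$ batches of $r$ rows, and needs only $O(\log(2L/r))$ bits per coordinate. Summed over powers of two, $\sum_{r\le L}r\log(2L/r)=O(L)$.

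In this section $r,\rho,L$ and the summation indices $r,\rho$ are powers of two.

\subsection{Rounding a sketch}

\begin{lemma}\label{l:round}
Let $F>0$ and $0<\eta\le1/2$. To every $d\times d$ PSD matrix $S$ of rank at most $r$ and mass at most $F$ one can assign a PSD matrix $\tilde S=\rnd(S;r,\eta,F)$ of rank at most $r$ such that
\[
\tr\tilde S\le\tr S,\qquad \|\tilde S-S\|\le\eta F/r,
\]
and, given $r,\eta,F$, the matrix $\tilde S$ is described by $O(dr\log(1/\eta))$ bits.
\end{lemma}

\begin{proof}
Write $S=\sum_i\lambda_iv_iv_i^\top$. For $\rho\le r$, let $B_\rho$ have rows $\sqrt{\lambda_i}\,v_i^\top$ for $\rho\le i<2\rho$. Since $\lambda_i\le F/i$, we have $\|B_\rho\|\le\beta:=\sqrt{F/\rho}$. Put $\delta=\frac\eta8(\rho/r)^2\beta$ and $g=\delta/(2c_0\sqrt d)$.

Shorten each row of $B_\rho$ by $\delta$, replacing it by zero if its length is at most $\delta$. Call the result $B'$. Round the entries of $B'$ to adjacent multiples of $g$, independently and without bias. At most $d$ rows are nonzero, so by Fact~\ref{f:norm} the result $\tilde B_\rho$ satisfies $\|\tilde B_\rho-B'\|\le\delta$ with probability at least $1/2$. Fix such an outcome, and set $\tilde S=\sum_\rho\tilde B_\rho^\top\tilde B_\rho$.

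Zero rows stay zero, and no row of $\tilde B_\rho$ is longer than the same row of $B_\rho$. This gives the rank and trace bounds. Also $\|\tilde B_\rho\|\le\beta$ and $\|\tilde B_\rho-B_\rho\|\le2\delta$. So the covariance of group $\rho$ changes by at most $4\delta\beta=\eta F\rho/(2r^2)$, and these errors sum to at most $\eta F/r$.

The $\rho d$ integer entries of $\tilde B_\rho/g$ have root mean square at most $2c_0\beta/\delta$. Write each entry $z$ in $O(\log(2+|z|))$ bits. By concavity, the group takes $O(\rho d\,[\log(1/\eta)+\log(r/\rho)])$ bits. Now sum over $\rho$.
\end{proof}

Algorithm~\ref{a:rfd} is the fast version of Frequent Directions from~\cite{GLPW}, with rounding. Its buffer of waiting rows is organized as a binary counter~\cite{BS}, so that few rows are held at high precision.

\begin{algorithm}
\caption{\label{a:rfd}$\RFD(r,N,\eta,F)$}
\begin{algorithmic}
\STATE $S_1,S_2,S_4,\dots,S_r\leftarrow0$
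\FOR{the $i$th input row $a$}
\STATE $\rho\leftarrow$ the largest power of two that divides $i$ and is at most $r$
\STATE $X\leftarrow aa^\top+\sum_{\rho'<\rho}S_{\rho'}$, and then $S_{\rho'}\leftarrow0$ for all $\rho'<\rho$
\IF{$\rho=r$}
\STATE $X\leftarrow X+S_r$, with eigendecomposition $\sum_j\lambda_jv_jv_j^\top$
\STATE \textbf{emit} $R=\sum_j\min(\lambda_j,\lambda_r)\,v_jv_j^\top$, and set $X\leftarrow X-R$
\ENDIF
\STATE $S_\rho\leftarrow\rnd(X;\rho,\eta_\rho,F)$, where $\eta_\rho=\frac{\eta}{2N}(\rho/r)^3$
\ENDFOR
\STATE \textbf{return} $S=\sum_\rho S_\rho$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:rfd}
Let $N\ge1$ and $0<\eta\le1/2$. Suppose $\RFD(r,N,\eta,F)$ receives at most $Nr$ real rows, with covariance $C$ and $\tr C\le F$. It uses $O(dr\log(N/\eta))$ bits. It emits one matrix $R_t$ for every $r$ rows, and each $R_t$ is $r$-flat and has rank at most $2r$. Moreover,
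\[
\Big\|C-S-\sum_tR_t\Big\|\le\eta F/r,\qquad \tr S+\sum_t\tr R_t\le\tr C.
\]
\end{lemma}

\begin{proof}
By induction $S_\rho$ has rank at most $\rho$, and for $\rho<r$ it is zero just before it is assigned. When $\rho=r$, the matrix $X$ has rank at most $2r$ before $R$ is subtracted, and less than $r$ afterwards. The top $r$ eigenvalues of $R$ are equal, so $R$ is $r$-flat.

Only rounding changes the difference between the input so far and $S+\sum_tR_t$. Rounding does not increase mass. This proves the trace inequality and shows that every call to $\rnd$ is legal. The matrix $S_\rho$ is rounded at most $Nr/\rho$ times, so the total error is at most
\[
\sum_{\rho\le r}\frac{Nr}{\rho}\cdot\frac{\eta_\rho F}{\rho}=\sum_{\rho\le r}\frac{\eta F\rho}{2r^2}\le\frac{\eta F}{r}.
\]
The state is $i\bmod r$ together with $\sum_\rho O(d\rho\log(1/\eta_\rho))=O(dr\log(N/\eta))$ bits.
\end{proof}

\subsection{Sampling from flat matrices}

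For a nonzero PSD matrix $R=\sum_j\lambda_jv_jv_j^\top$, a \emph{random direction of $R$} is the unit vector
\[
u=\sum_j\pm\sqrt{\lambda_j/\tr R}\;v_j
\]
with independent uniform signs. It satisfies $\E uu^\top=R/\tr R$. If $R$ is $r$-flat, then
\begin{equation}\label{e:subg}
\E e^{\ip ux}\le e^{\|x\|^2/(2r)}\qquad\text{for all }x\in\R^d.
\end{equation}
The matrix Bernstein inequality would lose a logarithm in the next lemma, and we cannot afford that. We use the variational method of Catoni and Giulini~\cite{CG} and Zhivotovskiy~\cite{Zh} instead.

\begin{lemma}\label{l:sample}
Let $u_1,u_2,\dots$ be a Poisson number, of mean $m\le M$, of independent copies of a unit vector $u$ satisfying \eqref{e:subg}. Let $r\le t\le M$. With probability at least $1-2e^{-t}$, the matrix $\Delta=\sum_iu_iu_i^\top-m\,\E uu^\top$ has $\|\Delta\|\le17\sqrt{Mt}/r$.
\end{lemma}

\begin{proof}
Fix $\lambda=\pm\frac18\sqrt{t/M}$. For $\theta\in\R^d$ let
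\[
f_\theta(u)=\lambda\big(r\ip u\theta^2-1\big),\qquad
\Psi(\theta)=\sum_if_\theta(u_i)-m\,\E_u\big[e^{f_\theta(u)}-1\big].
\]
The Poisson moment generating function gives $\E e^{\Psi(\theta)}=1$ for each $\theta$. So with probability at least $1-e^{-t}$, the average of $e^{\Psi(\theta)}$ over $\theta\sim N(0,I/r)$ is at most $e^t$. For a unit vector $x$, the relative entropy of $N(x,I/r)$ from $N(0,I/r)$ is $r/2$. On this event the Donsker--Varadhan inequality therefore gives, for all unit $x$ at once,
\begin{equation}\label{e:dv}
\E_{\theta\sim N(x,I/r)}\Psi(\theta)\le t+r/2 .
\end{equation}

Let $\theta\sim N(x,I/r)$. Since $\|u\|=1$, we have $\E_\theta f_\theta(u)=\lambda r\ip ux^2$. With $u$ and $\theta$ both random, $\xi=\sqrt r\ip u\theta$ satisfies $\E e^{a\xi}\le e^{a^2}$ for all real $a$. Averaging over $a\sim N(0,1/4)$ gives $\E e^{\xi^2/8}\le\sqrt2$. Put $Y=\xi^2-1$. Comparing power series and using $|\lambda|\le1/8$,
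\[
\E\big[e^{\lambda Y}-1-\lambda Y\big]\le64\lambda^2\,\E\big[e^{|Y|/8}-1\big]\le64\lambda^2\big(\sqrt2\,e^{1/8}-1\big)\le40\lambda^2 .
\]
Thus \eqref{e:dv} implies $\lambda r\,x^\top\Delta x\le t+r/2+40M\lambda^2\le\frac{17}8t$. Apply this with both signs of $\lambda$.
\end{proof}

\subsection{The cascade}

Algorithm~\ref{a:cascade} assumes that a bound $F$ on the mass of the stream is known.

\begin{algorithm}
\caption{\label{a:cascade}\textsc{Cascade}$(L,F)$}
\begin{algorithmic}
\STATE There is a stage for each $r=1,2,4,\dots,L/2$. Put $m_r=L(L/r)^5$.
\STATE Stage $r$ owns a copy of $\RFD\big(2r,\ m_r/r,\ (r/L)^2,\ 2F\big)$.
\STATE Each input row $a$ is given to stage $1$ as the matrix $aa^\top$.
\FOR{each nonzero matrix $R$ given to stage $r$}
\STATE draw a Poisson number, of mean $m_r\tr(R)/F$, of independent random directions $u$ of $R$
\STATE feed each row $\sqrt{F/m_r}\,u$ to the copy, unless it has already received $2m_r$ rows
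\STATE give whatever the copy emits to stage $2r$, or discard it if $2r=L$
\ENDFOR
\STATE \textbf{return} the sum of the matrices returned by the copies, or $0$ if its mass exceeds $2F$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:cascade}
Let $L\ge2$. On a stream with covariance $C$ and $\tr C\le F$, \textsc{Cascade} uses $O(dL)$ bits and returns a PSD matrix $\hat C$ of mass at most $2F$. With probability at least $1-4e^{-L}$ we have $\|\hat C-C\|\le28F/L$.
\end{lemma}

\begin{proof}
Each copy receives at most $2m_r$ rows, of total mass at most $2F$, so Lemma~\ref{l:rfd} always applies. Stage $r$ uses $O(dr\log(L/r))$ bits and a counter of $O(\log L)$ bits. The total is $O(dL)$.

Condition on the randomness of the stages before $r$. The matrices given to stage $r$ are then fixed and $r$-flat. Let $C_r$ be their sum, so that $C_1=C$ and $\tr C_r\le2F$. Let $C_L$ be the sum of the discarded matrices. By superposition of Poisson samples, the directions drawn in stage $r$ are a Poisson number, of mean $m_r\tr(C_r)/F\le2m_r$, of independent samples from a mixture that satisfies \eqref{e:subg}. Let $C_r'$ be the covariance of all the rows drawn. Lemma~\ref{l:sample} with $M=2m_r$ and $t=L^2/r$ gives
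\begin{equation}\label{e:good1}
\|C_r'-C_r\|\le\frac F{m_r}\cdot\frac{17\sqrt{2m_rt}}{r}\le\frac{25F}{L}\cdot\frac rL,
\end{equation}
except with probability $2e^{-L^2/r}$. A Poisson variable of mean $m$ exceeds $m+a$ with probability at most $e^{-a^2/(2(m+a))}$. Taking $a=m_rr/L$ and using $r\le L/2$, we get
\begin{equation}\label{e:good2}
\tr C_r'\le\tr C_r+Fr/L,
\end{equation}
except with probability $e^{-0.8L^2/r}$. Over all stages, the failure probabilities sum to at most $4e^{-L}$.

Suppose that \eqref{e:good1} and \eqref{e:good2} hold in every stage. A copy emits no more mass than it receives, and $\sum_rr/L<1$. By induction $\tr C_r'<2F$ for every $r$, so no row is withheld from a copy. Let $S^{(r)}$ be the matrix returned in stage $r$. By Lemma~\ref{l:rfd},
\[
\tr S^{(r)}\le\tr C_r-\tr C_{2r}+Fr/L,\qquad
\|C_r-S^{(r)}-C_{2r}\|\le\frac{26F}{L}\cdot\frac rL .
\]
Summing the first inequality shows that $\sum_rS^{(r)}$ has mass at most $2F$, so it is the output. Summing the second gives $\|C-\hat C-C_L\|\le26F/L$. Finally $C_L$ is $L$-flat, so $\|C_L\|\le2F/L$.
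\end{proof}

A deterministic substitute, for streams of at most $2n$ rows, is $\RFD(L,\lceil2n/L\rceil,1/2,F)$ with all emitted matrices discarded. By Lemma~\ref{l:rfd} its output has mass at most $F$ and error at most $3F/(2L)$. For $L=\Theta(\ell)$ it uses $O(d\ell\log(2n/\ell))$ bits.

\subsection{Error bound}

We now prove Theorems~\ref{t:rand} and~\ref{t:det}. Let $L$ be the least power of two with $L\ge2^{11}\ell$. Let $C=A^\top A$ and $\Lambda=2^{3w}$, so that $\tr C\le\Lambda$ and $nd\le\Lambda$. We will compute a PSD matrix $\hat C$ with
\begin{equation}\label{e:goal}
\|\hat C-C\|\le\tau/(4\ell).
\end{equation}

\paragraph{Inputs of small rank.}
Let $k\ge1$. As long as the rows seen so far have rank at most $2k$, we store their covariance exactly. It suffices to keep a set $U$ indexing a column basis, and those columns, since $C=C_{\cdot U}C_{UU}^{-1}C_{\cdot U}^\top$. This takes $O(dkw)$ bits. It runs in parallel with everything below, and if $A$ has rank at most $2k$ it gives $\hat C=C$.

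Otherwise some prefix of the stream has a covariance $C_0\preceq C$ of rank exactly $2k+1$. The product of the nonzero eigenvalues of $C_0$ is a sum of integer principal minors, so it is at least $1$. Hence $1\le\Lambda^k\lambda_{k+1}(C_0)^{k+1}$, and $\tau\ge1/\Lambda$. This dichotomy is taken from~\cite{CW,BWZ}. From now on we assume the second case.

\paragraph{Removing the top directions.}
Still with $k\ge1$, let $\gamma=1/(\Lambda^2L)$. Then $n\gamma$ and $d\gamma$ are at most $\tau/L$. Choose $r\in[2k,4k)$ and feed $A$ to $\RFD(r,n,\gamma/\Lambda,\Lambda)$, which uses $O(dkw)$ bits. Let $H$ be its output, and let $R=\sum_tR_t$ be the sum of what it emits. Then $\|C-H-R\|\le\gamma$. In particular $R\preceq C+\gamma I$, and $R$ is $2k$-flat, so
\[
\tr R\le k\|R\|+\sum_{i>k}\lambda_i(R)\le\tfrac12\tr R+\tau+d\gamma .
\]
Thus $\tr R\le2\tau+2d\gamma$. We keep a counter $\phi$, to which we add each $\tr R_t$ rounded up to a multiple of $\gamma$. It takes $O(w)$ bits, and its final value is at most $3\tau$.

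Factor each $R_t$ into at most $2r$ rows. These form a \emph{residual stream} of at most $2n$ rows with covariance $R$. If $k=0$, we take $H=0$, let the residual stream be $A$ itself, and let $\phi$ be its exact mass. Again $\phi\le3\tau$ at the end.

\paragraph{Unknown mass.}
We update $\phi$ before passing on the corresponding rows. The \emph{scale} $F$ is the least power of two (with any integer exponent) that is at least $\phi$. Zero rows are ignored. An \emph{epoch} is a maximal period of constant scale. The residual rows of an epoch have mass at most $F$, and we feed them to a fresh \textsc{Cascade}$(L,F)$, or to its deterministic substitute.

We also keep a matrix $Q$, initially zero. When an epoch ends, we add its output to $Q$, keep the top $L$ eigenvalues, and apply $\rnd(\cdot\,;L,1/2,4F)$. This is legal, because the outputs of all epochs so far have total mass at most $4F$. Truncation and rounding add an error of at most $6F/L$. Storing $Q$ and its scale takes $O(dL+w)$ bits.

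Let $F_*\le6\tau$ be the final scale. An epoch of scale $F$ always has output error at most $2F$. So the epochs with $F\le F_*/L$ contribute at most $4F_*/L$, even if they all fail. There are at most $\log_2L$ other epochs. By Lemma~\ref{l:cascade} these all succeed, except with probability $4e^{-L}\log_2L\le e^{-2\ell}$. The scales sum to at most $2F_*$, so
\[
\|Q-R\|\le\big(2(28+6)+4\big)F_*/L\le432\,\tau/L .
\]
Hence $\hat C=H+Q$ has error at most $433\tau/L$, which proves \eqref{e:goal}. The space is as claimed in both theorems.

\paragraph{The output.}
Let $B^\top B$ consist of the top $2\ell$ eigenvalues and eigenvectors of $\hat C$. Since $\lambda_{2\ell+1}(C)\le\tau/(2\ell-k)$, Weyl's inequality and \eqref{e:goal} give
\[
\|C-B^\top B\|\le\frac{\tau}{2\ell}+\frac{\tau}{2\ell-k}\le\frac{\tau}{\ell-k}.
\]
Let $P$ and $P_*$ project on the top $k$ eigenvectors of $\hat C$ and $C$. Then $\tr(\hat CP)\ge\tr(\hat CP_*)$, so
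\[
\|A-AP\|_F^2=\tr C-\tr(CP)\le\tr C-\tr(CP_*)+2k\|\hat C-C\|\le(1+k/\ell)\,\tau .
\]
This completes the proof of Theorems~\ref{t:rand} and~\ref{t:det}.\qed

\section{The Cost of an Update}\label{sec:cost}

Our theorems count the bits kept between rows. We note that an update of the randomized algorithm need not expand its state into $d\ell$ words.

Every stored matrix is held as a list of rows. Every row that an update creates is, before rounding, a linear combination of $O(\ell)$ existing rows, and the coefficients can be computed from their Gram matrix. That matrix can be accumulated one column at a time. The new rows can also be formed and rounded one column at a time. The condition $\|\tilde B_\rho-B'\|\le\delta$ in Lemma~\ref{l:round} can be tested on the Gram matrix of the rounding errors, and two random trials suffice in expectation. A row passed between stages is represented by its coefficients.

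So with exact real arithmetic, as in~\cite{GLPW}, an update needs $O(\ell^2+dk)$ registers and a constant number of copies of the state. If a register counts as a word, this is within the bound of Theorem~\ref{t:rand} when $d\ge\ell w$. We have not analyzed the numerical precision of these temporary computations, and we make no claim to match the running time of Frequent Directions.

\section{Space Lower Bounds}

\subsection{A simple lower bound}

\begin{lemma}\label{l:simple}
In the settings of Theorems~\ref{t:lbcov} and~\ref{t:lbproj}, an algorithm that succeeds with probability $2/3$ uses $\Omega(dkw)$ bits.
\end{lemma}

\begin{proof}
Let $k'=\min(k,\lfloor d/2\rfloor)$, which equals $k$ in Theorem~\ref{t:lbproj}. Consider the inputs $A=[I_{k'},\ Z]$. Here $\tau=0$, so a correct output determines the row space of $A$, and hence $Z$. For some fixing of the random string, the algorithm is correct on two thirds of the at least $2^{wk'd/2}$ choices of $Z$. These choices lead to distinct states.
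\end{proof}

\subsection{Intuition for the main lower bound}

Truncation and Lemma~\ref{l:round} describe $A^\top A$ to within $O(\|A\|_F^2/\ell)$ in $O(d\ell)$ bits, given the scale. So a two-player communication argument cannot produce the factor $\log n$. The loss must come from compressing many times.

We first study algorithms that estimate the sum of $T=2^J$ vectors in $\R^D$. Let each input be a sum of $J$ random sign vectors, the $j$th of which is redrawn about once every $2^j$ steps. An algorithm with $o(DJ)$ bits knows little about most of the $J$ current vectors. Consider a block of time on which the $j$th vector is constant, and fix the states at its two ends. That vector is still nearly uniform. So we may choose it close to an independent random vector $G_j$ without changing the two states.

We do this from the longest blocks to the shortest, using \emph{the same} $G_j$ in all blocks of level $j$. The sum of the resulting stream is strongly correlated with $G=\sum_jG_j$, but the final state is independent of $G$. The blocks have random lengths, so that the algorithm cannot prepare for their ends. The stream we obtain may be very unlikely under the original distribution, which is why the argument does not apply to randomized algorithms.

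\subsection{Proof of the main lower bound for sums}

An \emph{automaton} has a fixed initial state $V_0$ and states $V_t=f_t(V_{t-1},Z_t)$. Information is measured in nats in this subsection.

\begin{lemma}\label{l:couple}
Let $J\ge1$ and $T=2^J$. Consider an automaton with inputs in $\Z^D$ and at most $2^s$ states at each time, where $s\le2^{-13}DJ$. There is a joint distribution of $G,Z_1,\dots,Z_T$ such that:
\begin{enumerate}
\item[(i)] each of $G,Z_1,\dots,Z_T$ is distributed as a sum of $J$ independent uniform vectors in $\{\pm1\}^D$;
\item[(ii)] $G$ is independent of the state $V_T$ reached on input $Z_1,\dots,Z_T$;
\item[(iii)] $\E\ip{G}{\sum_tZ_t}\ge DJT/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The reference stream.}
Draw independent integers $h_1,\dots,h_{T-1}\ge0$ with $\Pr[h_t\ge j]=2^{-j}$. For $0\le j<J$, the \emph{blocks of level $j$} are the intervals obtained by cutting $\{1,\dots,T\}$ after each $t$ with $h_t\ge j$. Blocks of different levels are regarded as distinct. They form a forest whose roots have level $J-1$ and whose leaves are single times. Write $j(b)$ for the level of $b$, and $c\preceq b$ if $c$ is $b$ or a descendant of $b$.

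Given the forest, assign an independent uniform $W_b\in\{\pm1\}^D$ to each block, and let $Z_t=\sum_{b\ni t}W_b$. We call this the \emph{reference law}. For $b=\{t_0+1,\dots,t_1\}$, let $Y_b$ be the sum of $W_c$ over the proper ancestors $c$ of $b$, and define
\[
\Phi_b=(Y_b,V_{t_0},V_{t_1}),\qquad X_b=\sum_{c\preceq b}|c|\,W_c,\qquad Q_b=\sum_{c\preceq b}|c|^2,\qquad\iota_b=\MI(W_b;\Phi_b).
\]
We call $\Phi_b$ the \emph{frame} of $b$. Note that $\sum_{t\in b}Z_t=|b|Y_b+X_b$. The numbers $Q_b$ and $\iota_b$ depend only on the forest.

\medskip\noindent\textbf{Choosing the forest.}
We claim that, in expectation over the forest,
\begin{equation}\label{e:three}
\E\sum_b2^{j(b)}\le2JT,\qquad \E\sum_b2^{-j(b)}Q_b\le4JT,\qquad \E\sum_b2^{j(b)}\iota_b\le2Ts .
\end{equation}
Level $j$ has at most $1+2^{-j}T$ blocks in expectation, which gives the first bound. Times $t$ and $t'$ lie in the same block of level $i$ with probability $(1-2^{-i})^{|t-t'|}$. So the expected sum of $|c|^2$ over level $i$ is at most $2^{i+1}T$. Summing over $i\le j$ gives the second bound.

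For the third, fix the forest and a time $t$. Let $b_j$ be the block of level $j$ containing $t$, and let $t_j$ be the time just before it starts. Put
\[
\iota_j(t)=\MI\big(W_{b_j};\,Y_{b_j},V_{t_j},V_t\big).
\]
Let $\mathcal F_j$ consist of the sign vectors of the proper ancestors of $b_j$ and of all blocks that end by time $t_j$. Let $\mathcal F_{-1}$ consist of all sign vectors. Then $\mathcal F_j$ determines $Y_{b_j}$ and $V_{t_j}$ and is independent of $W_{b_j}$. Also $\mathcal F_{j-1}$ contains $\mathcal F_j$ and $W_{b_j}$. Hence
\[
\iota_j(t)\le\MI(W_{b_j};V_t\mid\mathcal F_j)\le H(V_t\mid\mathcal F_j)-H(V_t\mid\mathcal F_{j-1}),
\]
and so $\sum_j\iota_j(t)\le H(V_t)\le s$.

If $b_j$ ends at $t$, then $\iota_{b_j}=\iota_j(t)$. For $t<T$ this happens when $h_t\ge j$. That event has probability $2^{-j}$ and is independent of $\iota_j(t)$, which depends only on $h_1,\dots,h_{t-1}$. Therefore
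\[
\E\sum_b2^{j(b)}\iota_b=\sum_{t<T}\sum_j\E\,\iota_j(t)+\sum_j2^j\,\E\,\iota_j(T)\le2Ts,
\]
which proves \eqref{e:three}. By H\"older's inequality with exponents $4,4,2$,
\begin{equation}\label{e:loss}
\E\sum_b(8D\iota_b)^{1/4}(DQ_b)^{1/2}\le(8D^3)^{1/4}(2Ts)^{1/4}(2JT)^{1/4}(4JT)^{1/2}
=2DJT\Big(\frac{32s}{DJ}\Big)^{1/4}\le\frac{DJT}2 .
\end{equation}
Fix a forest for which the sum on the left is at most $DJT/2$.

\medskip\noindent\textbf{The coupled stream.}
The reference law has the following Markov property. Condition on $\Phi_b$ and on all sign vectors outside the subtree of $b$. Then $(W_c)_{c\preceq b}$ is uniform over the assignments that, with offset $Y_b$, drive the automaton from $V_{t_0}$ to $V_{t_1}$. This conditional law depends only on $\Phi_b$.

For each $b$ and each possible value of $\Phi_b$, fix a coupling, as in Fact~\ref{f:marton}, of the uniform distribution with the reference law of $W_b$ given $\Phi_b$. Now run the following experiment. Draw the frames of the roots from their joint reference law. Independently, draw uniform $G_0,\dots,G_{J-1}\in\{\pm1\}^D$. Then, for $j=J-1,\dots,0$ and each block $b$ of level $j$, do the following with fresh randomness.
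\begin{enumerate}
\item Draw $W_b$ from the coupling for $\Phi_b$, conditioned on its uniform coordinate being $G_j$.
\item If $j>0$, draw the frames of the children of $b$ from their joint reference law given $(\Phi_b,W_b)$.
\end{enumerate}
Set $Z_t=\sum_{b\ni t}W_b$ and $G=\sum_jG_j$.

Every local configuration drawn here has positive reference probability. So the frames of consecutive children share their common state, each child of $b$ has offset $Y_b+W_b$, and the frame of each leaf is a legal transition on input $Z_t$. Thus the automaton, run on $Z_1,\dots,Z_T$, passes through the states in the frames. In particular $V_T$ is the last state of the last root, and (ii) follows.

The vector $G_j$ is uniform and independent of all that is drawn before level $j$ is processed. So, given that history, $W_b$ has its reference law given $\Phi_b$. Along a single path from a root to a leaf, each $G_j$ is used only once. By the Markov property, the frames and sign vectors along any one such path therefore have their reference law. This proves (i).

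For the same reason, if $b$ has level $j$ and we condition on $(G_j,\Phi_b,W_b)$, then any one path below $b$ has its reference law given $(\Phi_b,W_b)$. By linearity,
\[
\E[X_b\mid G_j,\Phi_b,W_b]=x_b,\qquad\text{where }x_b:=\E_{\rm ref}[X_b\mid\Phi_b,W_b].
\]
Since $(\Phi_b,W_b)$ has its reference law,
\[
\E\ip{W_b}{x_b}=\E_{\rm ref}\ip{W_b}{X_b}=D|b|,\qquad \E\|x_b\|^2\le\E_{\rm ref}\|X_b\|^2=DQ_b .
\]
The relative entropy from uniform of the law of $W_b$ given $\Phi_b$ has mean $\iota_b$. So Fact~\ref{f:marton} and Jensen's inequality give $\E\|G_j-W_b\|^2\le\sqrt{8D\iota_b}$. Finally $G_j$ is centered and independent of $Y_b$. Hence, by Cauchy--Schwarz,
\[
\E\Big\langle G_j,\sum_{t\in b}Z_t\Big\rangle=\E\ip{W_b}{x_b}+\E\ip{G_j-W_b}{x_b}\ge D|b|-(8D\iota_b)^{1/4}(DQ_b)^{1/2}.
\]
Sum over all blocks. The left sides add up to $\E\ip G{\sum_tZ_t}$, and $\sum_b|b|=JT$. Our choice of forest now gives (iii).
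\end{proof}

We regard the inputs as $p\times q$ matrices with $p\le q$. Call an integer matrix \emph{tame} if its entries lie in $[-J,J]$ and its spectral norm is at most $K\sqrt{Jq}$. A sum of $J$ random signs has fourth moment at most $3J^2$. By Fact~\ref{f:norm} we can fix the absolute constant $K$ so that a sum of $J$ independent uniform sign matrices is tame with probability at least $1-1/768$.

\begin{lemma}\label{l:fool}
Let $T=2^J$. If an automaton reads $T$ tame matrices and uses at most $2^{-13}pqJ$ bits, then two tame streams reach the same final state although their sums $X,X'$ satisfy $\|X-X'\|_F\ge\frac14T\sqrt{Jpq}$.
\end{lemma}

\begin{proof}
Let $D=pq$. Let $Z^\circ=Z$ if $Z$ is tame, and $Z^\circ=0$ otherwise. Apply Lemma~\ref{l:couple} to the automaton that feeds $Z_t^\circ$ to the given one. By (i), $\E\|G\|_F^2=DJ$ and $\E\|Z_t\|_F^4\le3D^2J^2$. So Cauchy--Schwarz gives $\E\|Z_t-Z_t^\circ\|_F^2\le DJ/16$, and then $\E\ip G{Z_t-Z_t^\circ}\le DJ/4$.

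For each reachable final state $v$, fix a tame stream that reaches it, and let $\psi(v)$ be its sum. By (ii), $\E\ip G{\psi(V_T)}=0$. With (iii), this gives
\[
\E\Big\langle G,\ \sum_tZ_t^\circ-\psi(V_T)\Big\rangle\ge DJT/4 .
\]
Therefore $\E\|\sum_tZ_t^\circ-\psi(V_T)\|_F^2\ge DJT^2/16$, and some outcome gives the required pair.
\end{proof}

The case $p=1$ may be of independent interest. It says that deterministically estimating the mean of $T$ vectors in $\R^D$, with Euclidean error a small constant times the bound on their norms, takes $\Omega(D\log T)$ bits.

\subsection{From sums to covariances and subspaces}

Let $q=\lceil d/2\rceil$, $p\le d/2$ and $\alpha=\lceil\sqrt{Jq}\rceil$. In this subsection $T,J\ge1$ are arbitrary. We turn a tame stream $Z_1,\dots,Z_T$ into a matrix $A$ by stacking the blocks $[\alpha I_p,\ Z_t]$, padded with zero columns. This is a repeated version of the hard instance in~\cite{Woo,GLPW}.

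Let $\mu$ be the least perfect square with $\mu\ge(1+K^2)\alpha^2T$. The covariance $C=A^\top A$ has $\|C\|\le\mu$ and $\tr C\le p\mu$, and it contains $\alpha X$ as an off-diagonal block, where $X=\sum_tZ_t$. For $U\subseteq\{1,\dots,p\}$, let $X_U$ consist of the rows in $U$. Call two tame streams \emph{far on $U$} if $\|X_U-X_U'\|_F\ge\frac14T\sqrt{J|U|q}$. Since $\alpha\le2\sqrt{Jq}$ and $\mu\le4(1+K^2)\alpha^2T$, such streams satisfy
\begin{equation}\label{e:far}
\alpha\|X_U-X'_U\|_F\ge c_1\mu\sqrt{|U|},\qquad c_1:=\frac1{32(1+K^2)} .
\end{equation}
Fix a constant perfect square $\kappa>(16/c_1)^2$.

\begin{lemma}\label{l:sep}
\begin{enumerate}
\item[(a)] Let $p<c_1(\ell-k)/2$. If two tame streams are far on $\{1,\dots,p\}$, no $B$ satisfies \eqref{e:cov} for both.
\item[(b)] Let $k\le p\le k/(\kappa^2\eps)$ and $|U|=k$. Append the rows $\sqrt{\kappa\mu}\,e_i$, $i\in U$, to the matrices of two tame streams that are far on $U$. Then no rank $k$ projection is $(1+\eps)$-optimal for both.
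\end{enumerate}
\end{lemma}

\begin{proof}
(a) A common answer would give $\|C-C'\|\le2p\mu/(\ell-k)<c_1\mu$. But $X-X'$ has rank at most $p$, so \eqref{e:far} gives $\|C-C'\|\ge\alpha\|X-X'\|\ge c_1\mu$.

(b) Let $\Pi$ project on the coordinates in $U$. The new covariances are $M=C+\kappa\mu\Pi$ and $M'=C'+\kappa\mu\Pi$. Suppose $P$ is $(1+\eps)$-optimal for both. Let $P_*$ project on the top $k$ eigenvectors of $M$. The optimal cost for $M$ is at most $\tr(M(I-\Pi))\le p\mu$, so
\begin{equation}\label{e:near}
\tr\big(M(P_*-P)\big)\le\eps p\mu .
\end{equation}
We have $\lambda_k(M)\ge\kappa\mu$ and $\lambda_{k+1}(M)\le\mu$. Expanding in an eigenbasis of $M$, the left side of \eqref{e:near} is at least $(\kappa-1)\mu\,(k-\tr(PP_*))=\frac12(\kappa-1)\mu\|P-P_*\|_F^2$. Write $[M,P]=MP-PM$. Since $P_*$ commutes with $M$,
\[
\|[M,P]\|_F\le2\|M\|\,\|P-P_*\|_F\le2(\kappa+1)\mu\sqrt{\frac{2\eps p}{\kappa-1}}\le6\mu\sqrt{\kappa\eps p}\le6\mu\sqrt{k/\kappa}.
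\]
The same bound holds for $M'$.

Next, \eqref{e:near} gives $\kappa\mu k-\eps p\mu\le\tr(MP)\le k\mu+\kappa\mu\tr(\Pi P)$. Hence $\|P-\Pi\|_F^2=2(k-\tr(\Pi P))\le4k/\kappa$. Using $C-C'=M-M'$ and $\|C-C'\|\le\mu$, we get
\[
\|[C-C',\Pi]\|_F\le\|[M,P]\|_F+\|[M',P]\|_F+2\mu\|P-\Pi\|_F\le16\mu\sqrt{k/\kappa}<c_1\mu\sqrt k .
\]
But this commutator contains $\alpha(X_U-X_U')$ as a block, up to sign, which contradicts \eqref{e:far}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:lbcov} and~\ref{t:lbproj}]
We have $w\ge\log_2(2n/\ell)$. By Lemma~\ref{l:simple} it is enough to prove the bounds $\Omega(d(\ell-k)\log(2n/\ell))$ and $\Omega(d(\ell-k))$. For the same reason we may assume that $\ell-k$ exceeds a large constant in Theorem~\ref{t:lbcov}, and that $1/\eps$ does in Theorem~\ref{t:lbproj}. In both cases $d$ is then large. Take
\[
p=\lfloor c_1(\ell-k)/4\rfloor\quad\text{and}\quad p=k\lfloor1/(\kappa^2\eps)\rfloor,
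\]
respectively. In both cases $p=\Omega(\ell-k)$ and $p\le\ell/8$.

\emph{Deterministic algorithms.} Let $J=\lfloor\log_2(n/(2p))\rfloor\ge\log_2(2n/\ell)$ and $T=2^J$. Our matrices have at most $n$ rows, including any appended ones. Their entries are integers of size $O(n\sqrt d)$, which is at most $2^w$ since $d$ is large. Suppose the algorithm uses at most $2^{-13}pqJ$ bits. By Lemma~\ref{l:fool}, two tame streams that are far on $\{1,\dots,p\}$ lead to the same state. They are also far on the set $U$ of the $k$ longest rows of $X-X'$, when $1\le k\le p$. The algorithm gives the same output on both, even after a common suffix. This contradicts Lemma~\ref{l:sep}.

\emph{Randomized algorithms.} Let $T=J=1$, let $Z$ be a uniform sign matrix, and let $V$ be the state after the rows $[\alpha I_p,\ Z]$. In Theorem~\ref{t:lbcov} use the single set $U=\{1,\dots,p\}$. In Theorem~\ref{t:lbproj} partition $\{1,\dots,p\}$ into sets $U$ of size $k$. For each $U$, continue from $V$, with the appended rows in the second case. Then pick a tame sign matrix $Z'$ for which the output is correct, if there is one.

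With probability at least $0.6$, the matrix $Z$ is tame and the output is correct. In that case, by Lemma~\ref{l:sep}, $Z_U$ and $Z'_U$ differ in less than a $1/64$ fraction of their entries. By Fano's inequality, $V$ carries at least $|U|q/2-1\ge|U|q/4$ bits of information about $Z_U$, given the random string. The blocks $Z_U$ are independent, so the algorithm uses at least $pq/4$ bits.
\end{proof}

\section{Related Work on Matrix Sketching and Streaming}

\paragraph{Precision.}
Boutsidis, Woodruff and Zhong~\cite{BWZ} find a $(1+\eps)$-optimal subspace in $O(dk/\eps+\mathrm{poly}(k/\eps))$ words of logarithmic length, even in turnstile streams. They point out the remaining distinction between words and bits. The closest algorithmic work is by Wang, Woodruff, Xie and Zhou~\cite{WWXZ}. They store the top $k$ directions at high precision and quantize the residual, as we do. They compute a projection-cost preserving sketch, which is a stronger output than one subspace, and their space bound has a $1/\eps^2$ dependence and polylogarithmic overheads. Dasgupta, Kumar, Pandey and Sarkar~\cite{DKPS} analyze a quantized version of Oja's algorithm for stochastic inputs.

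\paragraph{Sampling a residual.}
Huang~\cite{Huang} combines Frequent Directions with sampling of a residual in order to reduce the running time. Huang, Lin, Zhang and Zhang~\cite{HLZZ} sample singular directions of a residual in order to reduce communication. Our first step follows this idea. The cascade, with its decreasing sample sizes and precisions, is what removes the last logarithmic factor.

\paragraph{Lower bounds.}
Wang's bounds for deterministic counting~\cite{Wang} use a potential function on coordinatewise bounding boxes. Such boxes do not control Euclidean diameter from below at the scale we need, and Lemma~\ref{l:couple} replaces them by a coupling. Accounting for information across many times of a stream also underlies the coin problem bounds of Braverman, Garg and Woodruff~\cite{BGW}. Wu, Wang and Deng~\cite{WWD} study the memory needed for statistical mean estimation, where the input consists of random samples.

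\paragraph{Catalog of bounds.}
The table lists the space needed for a $(1+\eps)$-optimal rank $k$ subspace. It is measured in bits, with a real number counted as one word of $w$ bits.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Source} & \textbf{Model} & \textbf{Bits}\\ \hline
\cite{GP,GLPW} & deterministic & $O(dkw/\eps)$\\
\cite{BWZ} & randomized, turnstile & $O\big((dk/\eps+\mathrm{poly}(k/\eps))\,w\big)$\\
\cite{Woo,GLPW} & randomized & $\Omega(dk/\eps)$\\ \hline
This paper & randomized & $\Theta(dk/\eps+dkw)$\\
This paper & deterministic & $\Theta\big((dk/\eps)\log(2\eps n/k)+dkw\big)$\\ \hline
\end{tabular}
\end{center}

\end{document}
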